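\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill $\diamondsuit$\vskip .2cm}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\hr}{\hat\rho}
\def\e{\varepsilon}

\begin{document}

\title{Absence of Phase Separation and Bounds on the Current in
Disordered Exclusion Processes with Bypassing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an exclusion process on $\ZZ\times\ZZ^m$ whose jumps along the first
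axis have i.i.d.\ quenched rates, and whose transverse jumps are symmetric and
translation invariant. On the line, such disorder is expected to separate the
system into phases of different density. We show that no separation occurs,
however strong the disorder, when the transverse random walk is strongly
transient. There is then a unique ergodic equilibrium at every density, and it
is reached from the product measure. This covers nearest-neighbor jumps in
dimensions six and higher, and heavy-tailed transverse jumps in the plane. For
nearest-neighbor jumps in any dimension $d\ge2$, we prove that the long-time
current tends to its mean-field value as the transverse rate grows, and that
phase separation disappears in this limit if the mean drift is not zero. In the
totally asymmetric case the current is positive for every transverse rate and
every concentration of broken bonds below one. The arguments use variance bounds
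through second-class particles and a finite-size criterion for the current.
\end{abstract}

\section{Introduction}

In an asymmetric exclusion process, particles drift through the lattice with at
most one to a site. When the jump rates are frozen random variables, queues form
behind the slow bonds. In one dimension no particle can get around a queue, and
a system started from a uniform density can break up into ever longer stretches
of high and low density. This paper asks what is left of this phenomenon when
the particles have room to bypass the slow bonds.

We first recall the picture on the line. From simulations and mean-field
arguments, Tripathy and Barma \cite{TB} identified three regimes: a homogeneous
one, one in which two densities coexist, and one in which the current vanishes.
See also Krug \cite{Krug}. Hydrodynamic limits were proved by Sepp\"al\"ainen
\cite{Se} and by Bahadoran, Guiol, Ravishankar and Saada \cite{BGRS}. The
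signature of coexistence is a flat piece in the current-density relation. For
totally asymmetric jumps this was established by Bahadoran and Bodineau
\cite{BB} for dilute disorder, and by Sly \cite{Sly} for general disorder.
Chayes and Liggett \cite{CL} proved that the current vanishes when the preferred
direction of a bond takes both signs. The invariant measures are not explicit,
and the results of \cite{BGRS} allow the set of equilibrium densities to have
gaps. Separation into phases is what happens at a density inside such a gap.

Tripathy and Barma \cite{TB} ask whether the large-scale inhomogeneities persist
in higher dimensions. Transport in randomly diluted networks had been studied
earlier by Ramaswamy and Barma \cite{RB}. Szavits-Nossan and Uzelac \cite{SU}
took up the question for the model considered here, in which the disorder acts
along the drive and the transverse hopping is symmetric. In two dimensions their
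simulations show two densities near half filling, but do not decide whether this
is a finite-size effect. Assuming that each transverse layer equilibrates
between two longitudinal jumps, they predict that coexistence is absent when the
transverse hopping is fast. They note that this assumption seems to require a
transverse rate of the order of the squared width of the system, and ask how far
the approximation extends. Rigorous work in higher dimensions has concerned
systems with product invariant measures, such as disordered zero-range processes
\cite{BFL} and multilane exclusion without disorder \cite{ABBS}. We know of no
earlier theorem on these questions for disordered exclusion in $d\ge2$.

Our main result, Theorem \ref{nosep}, answers the question of \cite{TB} in the
negative for this model when the transverse walk is strongly transient. In
particular it does so for nearest-neighbor jumps in $d\ge6$. Theorem \ref{fast}
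confirms the prediction of \cite{SU}, asymptotically in the transverse rate,
directly in infinite volume and in every $d\ge2$. Theorem \ref{positive} rules
out the regime of vanishing current for totally asymmetric jumps in every
$d\ge2$. We do not decide whether some separation remains for nearest-neighbor
jumps in $2\le d\le5$ at a fixed transverse rate.

The proofs start from the fact that the transverse coordinate of a second-class
particle is a random walk which sees neither the disorder nor the other
particles. This limits the effect of any one clock, and of any one bond, on the
density along a line. Second-class particles are a familiar tool for variances
in homogeneous equilibrium \cite{FF,SS}. We combine them with a sensitivity
estimate of the type used in stochastic homogenization \cite{GO}. Five free
directions also appear, through cut points, in the work of Bolthausen, Sznitman
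and Zeitouni \cite{BSZ} on a single random walk. In low dimensions the variance
bound grows with time, but slowly enough that an estimate on the current can be
carried from time $T$ to time $2T$ with a summable loss. The use of
concentration to pass between scales is in the spirit of Alexander \cite{Al}.

\section{Definitions and Results}

Let $d=1+m$ with $m\ge1$. Write sites as $z=(x,y)\in\ZZ\times\ZZ^m$, and let
$e_1=(1,0)$. A {\it layer} is a set $\{x\}\times\ZZ^m$ and a {\it row} is a set
$\ZZ\times\{y\}$. The environment $\omega$ consists of i.i.d.\ pairs
$\omega(z)=(\alpha(z),\beta(z))\in[0,1]^2$. Its law is ${\bf P}$, with
expectation ${\bf E}$. We assume only that ${\bf P}(\alpha(0)>0)>0$. So bonds may
be broken, and may point against the mean drift. Let $q$ be a symmetric,
irreducible, summable jump rate on $\ZZ^m$. The nonzero jump rates of the
particles are
$$
\lambda(z,z+e_1)=\alpha(z),\qquad \lambda(z+e_1,z)=\beta(z),\qquad
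\lambda((x,y),(x,y+a))=q(a),
$$
and the generator acts on local functions on $\{0,1\}^{\ZZ^d}$ by
$$
\cL^\omega f(\eta)=\sum_{z,z'}\lambda(z,z')\,\eta(z)(1-\eta(z'))
\,[f(\eta^{z,z'})-f(\eta)].
$$
Here $\eta^{z,z'}$ is $\eta$ with the values at $z$ and $z'$ exchanged. See
\cite{Lig} for the construction. The {\it nearest-neighbor model} is the case
where $q(a)=\gamma>0$ for the $2m$ unit vectors $a$, and $q(a)=0$ otherwise. Let
$p_t(y)$ be the transition probability from $0$ to $y$ of the walk with rates
$q$. Its semigroup $P_t$ always acts on the variable $y$. By symmetry,
$p_t(y)\le p_t(0)$.

We write $E_\eta$ for expectation in a fixed environment, starting from $\eta$.
Under $\PP_\rho$, with expectation $\EE_\rho$, the environment has law ${\bf P}$
and $\eta_0$ is an independent Bernoulli configuration of density $\rho$. The
current across the bond $(z,z+e_1)$ is
$$
j(z)=\alpha(z)\eta(z)(1-\eta(z+e_1))-\beta(z)\eta(z+e_1)(1-\eta(z)).
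$$
Let $j_t(z)$ be its value at time $t$, and set
$$
J_t(\rho)=\frac1t\int_0^t\EE_\rho\, j_s(0)\,ds .
$$

The pair $(\omega,\eta_t)$ is a Feller process on a compact space. Call a law of
$(\omega,\eta)$ {\it homogeneous} if it is invariant under the shifts of $\ZZ^d$
and its first marginal is ${\bf P}$. Let $\cI$ be the set of homogeneous
stationary laws. Under a homogeneous law, the average of $\eta$ over large cubes
converges to a random density $\hr$. Since ${\bf P}$ is ergodic, $\hr$ is
independent of $\omega$. The dynamics conserves $\hr$, because the mean number
of particles that cross the boundary of a large cube in a fixed time is
negligible compared with its volume.

Let $\cI_\rho$ be the set of limit points, as $t\to\infty$, of the laws
$t^{-1}\int_0^t\PP_\rho((\omega,\eta_s)\in\cdot\,)\,ds$. This is a nonempty
subset of $\cI$, and $\hr$ has mean $\rho$ under each of its elements.

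\begin{definition}
Let $\Theta(\rho)=\sup_{\mu\in\cI_\rho}\Var_\mu(\hr)$. There is {\it phase
separation} at density $\rho$ if $\Theta(\rho)>0$.
\end{definition}

Thus separation means that at late times the density in a large box is not close
to $\rho$. The largest possible value, $\Theta(\rho)=\rho(1-\rho)$, corresponds
to separation into empty and full regions. Our main result is the following.

\begin{theorem}\label{nosep}
Suppose that the transverse walk is strongly transient, that is,
\begin{equation}\label{strong}
\int_0^\infty t\,p_t(0)\,dt<\infty .
\end{equation}
There is a constant $C=C(q)$ such that for all $\rho\in[0,1]$, $t\ge0$ and
$L\ge1$,
\begin{equation}\label{variance}
\EE_\rho\Big[\Big(\sum_{x=1}^L(\eta_t(x,0)-\rho)\Big)^2\Big]\le CL .
\end{equation}
For every $\rho\in[0,1]$ we have $\Theta(\rho)=0$, and there is exactly one
$\nu_\rho\in\cI$ under which $\hr=\rho$ almost surely. It is ergodic under the
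shifts, and the law of $(\omega,\eta_t)$ under $\PP_\rho$ converges to it. Every
element of $\cI$ is a mixture of the $\nu_\rho$.
\end{theorem}

In the nearest-neighbor model $p_t(0)=O(t^{-m/2})$. If $q(a)$ is of order
$|a|^{-m-\sigma}$ with $0<\sigma<2$, then $p_t(0)=O(t^{-m/\sigma})$. This gives
the next statement.

\begin{corollary}
There is no phase separation at any density in the nearest-neighbor model in
$d\ge6$. The same is true in every $d\ge2$ if $q(a)$ is of order
$|a|^{-m-\sigma}$ with $0<\sigma<\min\{2,m/2\}$.
\end{corollary}

We now turn to the nearest-neighbor model in arbitrary dimension. Let
$v={\bf E}[\alpha(0)-\beta(0)]$.

\begin{theorem}\label{fast}
For the nearest-neighbor model in $d\ge2$,
$$
\lim_{\gamma\to\infty}\ \sup_{\rho\in[0,1]}\ \limsup_{t\to\infty}\
|J_t(\rho)-v\rho(1-\rho)|=0 .
$$
If $v\ne0$, then also $\sup_\rho\Theta(\rho)\to0$ as $\gamma\to\infty$.
\end{theorem}

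Here $\gamma$ is sent to infinity after the volume and the time, so the layers
are never assumed to equilibrate. It matters that the layers are infinite. If
bonds are broken with positive probability, a strip of finite width contains
completely blocked layers, and its current vanishes for every $\gamma$. For
totally asymmetric jumps, no condition on $\gamma$ is needed to keep the current
flowing.

\begin{theorem}\label{positive}
For the nearest-neighbor model in $d\ge2$ with $\beta\equiv0$, and for every
$\gamma>0$ and $\rho\in(0,1)$,
$$
\liminf_{t\to\infty}J_t(\rho)>0\qquad\mbox{and}\qquad\Theta(\rho)<\rho(1-\rho).
$$
\end{theorem}

Besides the cases $2\le d\le5$ mentioned in the introduction, two questions
remain. We do not show that the current under $\nu_\rho$ is nowhere affine in
$\rho$. Also, our method does not allow disorder in the transverse rates, as in
the networks of \cite{RB}.

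The paper is arranged as follows. Theorem \ref{nosep} is proved in section 3.
Section 4 contains the finite-size criterion for the current. In section 5 we
verify the criterion in two ways, and so obtain Theorems \ref{fast} and
\ref{positive}.

\section{Proof of Theorem \ref{nosep}}

\subsection{Second-class particles}

Attach to each ordered pair $(z,z')$, called an {\it arrow}, a Poisson clock of
rate $\lambda(z,z')$. When it rings, a particle at $z$ jumps to $z'$ if $z'$ is
empty. Processes that use the same clocks are in the basic coupling \cite{Lig}.
If $\eta(z)=0$, the processes started from $\eta$ and from $\eta+\delta_z$ differ
at time $t$ at a single site $X^z_t$. This is the second-class particle in the
background $\eta$. It jumps from $w$ to $w'$ at rate
$$
\lambda(w,w')(1-\eta_t(w'))+\lambda(w',w)\eta_t(w').
$$

\begin{lemma}\label{second}
For every environment and background, the transverse coordinate of $X^z$ is a
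random walk with rates $q$. The first coordinate takes steps $\pm1$, and only at
the points of a rate $2$ Poisson process $N$ which is independent of that walk.
\end{lemma}

{\it Proof.} Since $q$ is symmetric, a jump by $(0,a)$ has rate $q(a)$ whatever
the configuration. Jumps by $\pm e_1$ have total rate at most $2$. Add fictitious
jumps to make this rate exactly $2$. Counting processes with constant intensities
and no common jumps are independent Poisson processes. \qed

For summable $\phi$, write $\langle\phi,\eta\rangle=\sum_z\phi(z)\eta(z)$ and
$u_s(\eta)=E_\eta\langle\phi,\eta_s\rangle$. If $\eta(z)=1$ and $\eta(z')=0$,
then
\begin{equation}\label{swap}
D_s(\eta;z,z'):=u_s(\eta^{z,z'})-u_s(\eta)=E\phi(X^{z'}_s)-E\phi(X^z_s),
\end{equation}
where both second-class particles move in the background $\eta-\delta_z$. Put
$D_s=0$ for other $\eta$. The martingale $M_t=u_{T-t}(\eta_t)$, $0\le t\le T$,
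runs from $E_\eta\langle\phi,\eta_T\rangle$ to $\langle\phi,\eta_T\rangle$. Its
jumps are of the form (\ref{swap}), and its predictable variation is
\begin{equation}\label{bracket}
\langle M\rangle_T=\int_0^T\sum_{z,z'}\lambda(z,z')\,D_s(\eta_{T-s};z,z')^2\,ds .
\end{equation}

\subsection{The variance bound}

Let $B=\{1,\dots,L\}\times\{0\}$, $\phi=1_B$ and $S=\langle\phi,\eta_t\rangle$.
By shift invariance and conservation of particles, $\EE_\rho S=\rho L$. For
$a\in\ZZ^d$ define
$$
G_s(\omega,\eta;z,a)=P(X^z_s\in B)+P(X^{z+a}_s\in B),
$$
where the background is $\eta$ with $z$ and $z+a$ emptied. Then $G_s$ bounds
$|D_s|$ for both arrows between $z$ and $z+a$. For a homogeneous law of
$(\omega,\eta)$,
\begin{equation}\label{Gbounds}
G_s\le2p_s(0),\qquad \sum_z\EE\, G_s(\omega,\eta;z,a)=2L .
\end{equation}
The first bound is Lemma \ref{second}. For the second, the averaged probability
that $X^z_s=w$ depends only on $w-z$. Its sum over $z$ therefore equals its sum
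over $w$, which is $1$. The same holds for $X^{z+a}$. Let $\omega^z$ be $\omega$
with $\omega(z)$ independently resampled. The same reasoning gives
(\ref{Gbounds}) for $G_s(\omega^z,\eta;z,a)$.

We split the variance of $S$ as
$\EE_\rho\Var(S\,|\,\omega,\eta_0)+\Var(u_t(\eta_0))$, where $u_t=u_t^\omega$
depends on the environment. The law of $(\omega,\eta_{t-s})$ is homogeneous. So
by (\ref{bracket}) and (\ref{Gbounds}),
$$
\EE_\rho\Var(S\,|\,\omega,\eta_0)\le
4L\Big(2+\sum_aq(a)\Big)\int_0^\infty p_s(0)\,ds .
$$

The quantity $u^\omega_t(\eta_0)$ is a function of the independent variables
$\eta_0(z)$ and $\omega(z)$. By the Efron--Stein inequality \cite{BLM}, its
variance is at most the sum of the mean squared changes caused by resampling
these variables one at a time.

Resampling $\eta_0(z)$ causes a change of at most
$\frac12G_t(\omega,\eta_0;z,0)\le1$. By (\ref{Gbounds}) these terms add up to at
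most $L$.

Resampling $\omega(z)$ alters only the two arrows between $z$ and $z+e_1$.
Duhamel's formula gives
$$
|u_t^{\omega^z}(\eta_0)-u_t^\omega(\eta_0)|
=\Big|\int_0^tE_{\eta_0}\big[(\cL^{\omega^z}-\cL^\omega)
u_s^{\omega^z}(\eta_{t-s})\big]ds\Big|\le\int_0^tH_s(z)\,ds .
$$
Here the process runs in the environment $\omega$, and
$H_s(z)=E_{\eta_0}G_s(\omega^z,\eta_{t-s};z,e_1)$. Expand the square. Apply the
first bound in (\ref{Gbounds}) at the larger time and the second at the smaller
time:
$$
\sum_z\EE_\rho\Big[\Big(\int_0^tH_s(z)\,ds\Big)^2\Big]
\le2\int_0^t2p_s(0)\int_0^s\sum_z\EE_\rho H_{s'}(z)\,ds'\,ds
\le8L\int_0^\infty s\,p_s(0)\,ds .
$$
By (\ref{strong}), all three contributions are $O(L)$ uniformly in $t$. This
proves (\ref{variance}).

\subsection{The equilibria}

The next lemma is Liggett's ordering argument \cite[Chapter VIII]{Lig}, which is
used in a random environment in \cite{BGRS}. We include the proof because bonds
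may be broken.

\begin{lemma}\label{order}
Let $(\omega,\eta_t,\xi_t)$ be the basic coupling, started from a shift-invariant
law with first marginal ${\bf P}$. Then $\EE|\eta_t(0)-\xi_t(0)|$ is
nonincreasing. If the law is stationary, then almost surely $\eta\le\xi$ or
$\eta\ge\xi$.
\end{lemma}

{\it Proof.} Discrepancies move, or are annihilated in opposite pairs, and none
is created. By shift invariance their density decreases at twice the rate of
annihilation per site. This proves the first claim. It also shows that a
stationary process has no annihilations.

Almost surely every layer has a site with $\alpha>0$. So any two sites are
joined, in at least one direction, by a self-avoiding path of arrows with
positive rates. Suppose the ends of such a path carry opposite discrepancies. By
shortening the path, we may assume that each interior site is occupied in both
configurations or in neither. Suitable rings along the path push the common
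particles to the far end of the interior. The first discrepancy can then advance
through the empty sites, and the second can retreat through the occupied ones,
until they are joined by one arrow. A ring of that arrow annihilates them. These
rings occur in order, with no other ring touching the path, with positive
probability in unit time. Hence opposite discrepancies have probability zero
under a stationary law. \qed

We now finish the proof of Theorem \ref{nosep}. The bound (\ref{variance}) passes
to every $\mu\in\cI_\rho$. So under $\mu$ the averages along a row tend to $\rho$
in $L^2$, and hence $\hr=\rho$ almost surely. Thus $\Theta(\rho)=0$, and there
exists $\nu\in\cI$ with $\hr=\rho$ almost surely.

Let $\nu$ be any such law. Couple a process $\xi$ started from $\nu$ with a
process $\eta$ started from an independent Bernoulli configuration of density
$\rho$. A limit point of the time-averaged joint laws is stationary, and both of
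its configurations have density $\rho$ almost surely. By Lemma \ref{order} they
are ordered, and so they are equal. The monotonicity in that lemma now gives
\begin{equation}\label{dbar}
\EE|\eta_t(0)-\xi_t(0)|\to0 .
\end{equation}
Hence the law of $(\omega,\eta_t)$ converges to $\nu$. In particular $\nu$ is
unique.

The law of $(\omega,\eta_t)$ is ergodic, being a shift-equivariant image of
i.i.d.\ variables. By (\ref{dbar}), the spatial average of a bounded local
function of $(\omega,\xi_t)$ is within $o(1)$, in $L^1$, of a constant. Its law
does not depend on $t$, so it is constant, and $\nu$ is ergodic.

Finally let $\mu\in\cI$. The density $\hr$ is shift invariant, conserved, and
independent of $\omega$. So for almost every value $\rho$, the conditional law of
$\mu$ given $\hr=\rho$ belongs to $\cI$, and must be $\nu_\rho$. \qed

\section{A finite-size criterion for the current}

From now on we consider the nearest-neighbor model, for which
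\begin{equation}\label{heat}
p_t(0)\le C(1+\gamma t)^{-m/2},\qquad
\|p_t\|_2^2=p_{2t}(0)\le C(1+\gamma t)^{-1/2}.
\end{equation}
On $\ZZ^m$, $|y|$ denotes the maximum norm. In this section, constants $C$ depend
only on $m$ and $\min\{\gamma,1\}$. We use Freedman's inequality in continuous
time \cite{DZ}: if $M_0=0$, the jumps of $M$ are at most $A$ in absolute value,
and $\langle M\rangle_T\le V$, then
$$
P(|M_T|\ge u)\le2\exp\{-u^2/(2V+2Au)\}.
$$

Write $\nabla f(x,y)=f(x,y)-f(x-1,y)$. Fix $k\in[0,1]$. The height function $h$
of a configuration $\eta$ is defined by $h(0,y)=0$ and $\nabla h=\eta-k$. Let
$h_t$ be the height function of $\eta_t$. Define
\begin{align*}
W^\pm_T(\eta;x,y)&=\max_{|x'-x|\le5T}\pm\big(h(x',y)-h(x,y)\big)\ \ge\ 0,\\
\Phi_T(\eta;x,y)&=\int_0^TP_{T-t}[E_\eta j_t(x,\cdot)](y)\,dt .
\end{align*}
The transverse part of the generator acts linearly on occupation variables. So
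Duhamel's formula and the Markov property give
\begin{equation}\label{duhamel}
E_\eta\eta_T=P_T\eta-\nabla\Phi_T(\eta),\qquad
\Phi_{T+T'}(\eta)=P_{T'}\Phi_T(\eta)+E_\eta\Phi_{T'}(\eta_T).
\end{equation}
In a fixed environment, and for a bounded function $f$ on $\ZZ^d$, say that
${\cal C}^\pm(T,f)$ holds if
$$
\pm\Phi_T(\eta)+P_TW^\pm_T(\eta)\ge Tf
\qquad\mbox{at every site, for every }\eta .
$$
With the upper sign, this says that the current is at least $f$, up to a deficit
bounded by the excess of the nearby initial heights.

\subsection{Auxiliary results}

\begin{lemma}\label{conc}
For $T\ge2$, every environment, every $\eta$ and every $(x_0,y)$,
$$
E_\eta\max_{|x-x_0|\le5T}\big|h_T(x,y)-h_T(x_0,y)
-E_\eta[h_T(x,y)-h_T(x_0,y)]\big|\le CT^{3/4}\log T .
$$
\end{lemma}

{\it Proof.} Take $\phi=1_B$, where $B=I\times\{y\}$ and $I$ is an interval with
at most $5T$ points. The martingale $M$ has jumps at most $1$. By Freedman's
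inequality and a union bound, it suffices to show that
$\langle M\rangle_T\le CT^{3/2}$.

Write $z=(x_z,y_z)$. For every background, Lemma \ref{second} gives
$$
P(X^z_s\in B)\le p_s(y-y_z)\,P(N_s\ge{\rm dist}(x_z,I)).
$$
The right side is at most $p_s(0)$, and its sum over $z$ is at most $CT$ for
$s\le T$. So the longitudinal arrows contribute at most
$CT\int_0^Tp_s(0)\,ds\le CT^{3/2}$ to (\ref{bracket}). If $\gamma\le1$, the same
bound holds for the transverse arrows.

For $\gamma>1$ the transverse arrows need more care. Let $z,z'$ be neighbors in a
layer, and run $X^z$ and $X^{z'}$ with the same clocks and background. While they
are in the same layer and have not met, their transverse coordinates are
independent walks. Once they meet, they stay together. As in Lemma \ref{second},
the longitudinal jumps of both occur at points of an independent Poisson process
$N'$ of rate $4$. Let $\sigma$ be its first point. Let $A$ be the event that the
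two particles have not met by time $\sigma\wedge(s/2)$, and put $\pi_s=P(A)$.
Then
$$
|D_s(\eta;z,z')|\le P(A,\,X^z_s\in B)+P(A,\,X^{z'}_s\in B)\le2\pi_s\,p_{s/2}(0),
$$
because $A$ is determined by time $s/2$. The joint law of $1_A$, $N'$ and the
transverse displacement of either particle depends only on $z'-z$. Summing the
middle expression over the transverse arrows therefore gives at most
$CE[1_A(|I|+2N'_s)]\le CT\pi_s$. Here we used that $A$ depends on $N'$ only
through $\sigma$. So these arrows contribute at most
\begin{equation}\label{transv}
CT\int_0^T\gamma\,\pi_s^2\,p_{s/2}(0)\,ds .
\end{equation}

Let $Q(u)$ equal $(1+u)^{-1/2}$ for $m=1$, $1/\log(2+u)$ for $m=2$, and $1$ for
$m\ge3$. Two walks started at neighboring sites avoid each other up to time $t$
with probability at most $CQ(\gamma t)$. Averaging over $\sigma$ gives
$\pi_s\le CQ(\gamma(s\wedge1))$. The integral in (\ref{transv}) is thus at most
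$$
C\int_0^\infty Q(u)^2(1+u)^{-m/2}\,du
+C\gamma\,Q(\gamma)^2\int_1^T(\gamma s)^{-m/2}\,ds .
$$
In each of the three cases this is at most $C\sqrt T$. \qed

\begin{lemma}\label{double}
Let $T\ge2$ and $f_*(x,y)=\min_{|x'-x|\le5T}f(x',y)$. If ${\cal C}^\pm(T,f)$
holds, then so does ${\cal C}^\pm(2T,f')$, where
$$
f'=\tfrac12(f+P_Tf_*)-CT^{-1/4}\log T .
$$
\end{lemma}

{\it Proof.} We treat the upper sign. For the lower sign, replace $h$ and $\Phi$
by their negatives. Let $|x-x_0|\le5T$. By (\ref{duhamel}), and then by the
hypothesis at $(x,y)$,
\begin{align*}
&E_\eta[h_T(x,y)-h_T(x_0,y)]\\
&\quad=P_T[h(x,\cdot)-h(x_0,\cdot)](y)-\Phi_T(\eta;x,y)+\Phi_T(\eta;x_0,y)\\
&\quad\le P_T[h(x,\cdot)-h(x_0,\cdot)+W^+_T(\eta;x,\cdot)](y)-Tf(x,y)
+\Phi_T(\eta;x_0,y).
\end{align*}
The last bracket is at most $W^+_{2T}(\eta;x_0,\cdot)$. Lemma \ref{conc} allows
us to take the maximum over $x$ inside the expectation. This gives, at every
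site,
$$
E_\eta W^+_T(\eta_T)\le P_TW^+_{2T}(\eta)-Tf_*+\Phi_T(\eta)+CT^{3/4}\log T .
$$
Now apply the hypothesis to $\eta_T$:
\begin{align*}
E_\eta\Phi_T(\eta_T)&\ge Tf-P_TE_\eta W^+_T(\eta_T)\\
&\ge Tf+TP_Tf_*-P_{2T}W^+_{2T}(\eta)-P_T\Phi_T(\eta)-CT^{3/4}\log T .
\end{align*}
The second identity in (\ref{duhamel}) completes the proof. \qed

\subsection{The criterion}

Below, $g*b$ denotes convolution in the variable $y$.

\begin{proposition}\label{criterion}
Let $T\ge2$, $r\ge1$, and let $c$ be a real number. Let $b(x,y)\in[0,2]$ be a
shift-covariant function of $\omega$ which depends only on the rows $y'$ with
$|y'-y|\le r$. Let $g$ be a probability vector on $\ZZ^m$ with
$\|g\|_2\le A(\gamma T)^{-1/4}$. Suppose that ${\cal C}^\pm(T,c-g*b)$ holds in
every environment. Then for every homogeneous initial law and every $t=2^nT$,
$n\ge0$,
\begin{align*}
\pm\frac1t\int_0^t\EE\, j_s(0)\,ds\ \ge\ &c-{\bf E}\,b(0)
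-\frac1t\,\EE\, W^\pm_t(\eta_0;0,0)\\
&-C(1+r^m\gamma^{-1/4})\,T^{-1/4}\log T ,
\end{align*}
where $C$ may also depend on $A$.
\end{proposition}

{\it Proof.} Put $T_n=2^nT$ and $d_0=g*b$, and define
$$
d_n^*(x,y)=\max_{|x'-x|\le5T_n}d_n(x',y),\qquad
d_{n+1}=\tfrac12(d_n+P_{T_n}d_n^*).
$$
The errors in Lemma \ref{double} are summable along $T_n$. So
${\cal C}^\pm(T_n,\,c-d_n-CT^{-1/4}\log T)$ holds for all $n$.

To bound ${\bf E}\,d_n$, let $g_0=g$ and $g_{n+1}=\frac12(g_n+p_{T_n}*g_n)$. We
have $\|p_{T_n}*g_n\|_2\le\|p_{T_n}\|_2$ and $\frac12<2^{-1/4}$. So (\ref{heat})
and induction give $\|g_n\|_2\le C(\gamma T_n)^{-1/4}$. Also by induction,
changing the environment in the whole row $y_*$ changes $d_n(x,y)$ by at most
$$
2\sum_{|y'-y_*|\le r}g_n(y-y'),
$$
uniformly in $x$. The squares of these bounds sum over $y_*$ to at most
$Cr^{2m}(\gamma T_n)^{-1/2}$. The rows are independent. By the bounded
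differences inequality \cite{BLM}, $d_n(x,y)$ is sub-Gaussian with a variance
parameter of this order. Its mean does not depend on $(x,y)$. Hence
$$
{\bf E}\,d_{n+1}(0)\le{\bf E}\,d_n^*(0)
\le{\bf E}\,d_n(0)+Cr^m(\gamma T_n)^{-1/4}\log T_n ,
$$
and so ${\bf E}\,d_n(0)\le{\bf E}\,b(0)+Cr^m(\gamma T)^{-1/4}\log T$.

Finally, average the inequality ${\cal C}^\pm$ at time $t=T_n$ over the initial
law. By shift invariance, the mean of $\Phi_t$ is $\int_0^t\EE j_s(0)\,ds$, and
the mean of $P_tW_t^\pm$ is $\EE W_t^\pm$. \qed

\section{Proofs of Theorems \ref{fast} and \ref{positive}}

It remains to verify ${\cal C}^\pm$ at one finite time. By covariance it is
enough to do so at the origin. In both proofs we divide $T=n\tau$ into $n$ steps
and follow the fields
\begin{equation}\label{Udef}
U_0=h,\qquad U_{i+1}=P_\tau U_i-\Phi_\tau(\eta_{i\tau}),\qquad
\zeta_i=\eta_{i\tau}-k-\nabla U_i .
\end{equation}
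Let $\cF_t$ be the filtration of the process. From (\ref{duhamel}),
\begin{equation}\label{Umean}
E_\eta U_n(0,0)=-\Phi_T(\eta;0,0),
\end{equation}
\begin{equation}\label{zeta}
\zeta_0=0,\qquad
\zeta_{i+1}=P_\tau\zeta_i+\eta_{(i+1)\tau}
-E_\eta[\eta_{(i+1)\tau}\,|\,\cF_{i\tau}] .
\end{equation}
So $U_i$ is a height function for $\eta_{i\tau}$, up to the sum of martingale
differences $\zeta_i$.

We also use the stirring construction of the transverse dynamics. In it, the
contents of the two ends of each transverse edge are exchanged at rate $\gamma$.
This does not change the law of the process.

\subsection{Proof of Theorem \ref{fast}}

Let $\gamma\ge1$, $T\ge2$ and $\tau\le1/2$. Constants in the next three steps
depend only on $m$. Write $\bar\alpha={\bf E}\alpha(0)$ and
$\bar\beta={\bf E}\beta(0)$. For $u,u'\in[0,1]$ let
$$
F(u,u')=\bar\alpha\,u(1-u')-\bar\beta\,u'(1-u).
$$
Extend $F$ to all real arguments by truncating them to $[0,1]$. Then $|F|\le1$,
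$F$ is $1$-Lipschitz in each argument, and it is nondecreasing in $u$ and
nonincreasing in $u'$. For a field $U$ set
$$
F[U](x,y)=F\big(k+\nabla U(x,y),\,k+\nabla U(x+1,y)\big),\qquad
\cS U=U-\tau F[U].
$$
Since $\tau\le1/2$, the map $\cS$ preserves the pointwise order. Define the error
$$
R_i=\Phi_\tau(\eta_{i\tau})-\int_0^\tau P_{\tau-s}F[P_sU_i]\,ds,\qquad
R_i^*(y)=\max_{|x|\le5T}|R_i(x,y)| .
$$
Then $|R_i|\le2\tau$, and
\begin{equation}\label{scheme}
U_{i+1}=\frac1\tau\int_0^\tau P_{\tau-s}\,\cS(P_sU_i)\,ds-R_i .
\end{equation}

{\it Step 1: comparison.} We use the usual barrier argument for a monotone scheme
\cite{CrL}. Let
$$
\psi_i(x)=(1+5\tau)^i\,(e^{x-5T}+e^{-x-5T}),
$$
and define functions of $y$ by
$$
V_0=W_T^\pm(\eta;0,\cdot),\qquad V_{i+1}=P_\tau V_i\mp\tau vk(1-k)+R_i^* .
$$
We claim that $\pm U_i(x,y)\le V_i(y)+\psi_i(x)$ everywhere. This holds for $i=0$
because $|\nabla h|\le1$. Suppose it holds for $i$. We have $F(k,k)=vk(1-k)$ and
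$|\nabla\psi_i(x)|+|\nabla\psi_i(x+1)|\le3\psi_i(x)$. So monotonicity gives
$$
\pm\cS(P_sU_i)\le P_sV_i+(1+3\tau)\psi_i\mp\tau vk(1-k).
$$
Also $|R_i|\le R_i^*+2\tau\psi_i$, since $\psi_i\ge1$ for $|x|>5T$. Now
(\ref{scheme}) gives the claim for $i+1$.

Since $\psi_n(0)\le2$, it follows from (\ref{Umean}) that at the origin
\begin{equation}\label{compared}
\pm\Phi_T+P_TW_T^\pm\ \ge\ \pm Tvk(1-k)-2
-\sum_{i<n}P_{(n-1-i)\tau}E_\eta R_i^*(0).
\end{equation}

{\it Step 2: the error.} Let $\alpha^r(x,y)$ and $\beta^r(x,y)$ be the averages
of $\alpha(x,\cdot)$ and $\beta(x,\cdot)$ over $|y'-y|\le r$. Set
$$
b(x,y)=\max_{|x'-x|\le5T}
\big(|\alpha^r-\bar\alpha|+|\beta^r-\bar\beta|\big)(x',y),\qquad
\theta=(\gamma\tau^2)^{-1/2}.
$$
We show that
\begin{equation}\label{Rbound}
E_\eta R_i^*\le\int_0^\tau P_{\tau-s}b(0,\cdot)\,ds+\tau\e_1,\qquad
\e_1=C\big(\tau+r\theta+T\sqrt{T\tau+n\theta}\,\big).
\end{equation}
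In the integrals that define $R_i$, times outside $[\tau^2,\tau-\tau^2]$
contribute $O(\tau^2)$. Fix $s$ in this interval and let
$\varrho=P_s\eta_{i\tau}$. We make three replacements.

First, trace the stirring paths from $z$ and $z+e_1$ back from time $i\tau+s$ to
time $i\tau$. They lie in different layers, so they are independent. With
probability $1-O(\tau)$ no longitudinal clock touches either path. Therefore
$E_\eta[j_{i\tau+s}(z)\,|\,\cF_{i\tau}]$ equals
$$
\alpha(z)\varrho(z)(1-\varrho(z+e_1))-\beta(z)\varrho(z+e_1)(1-\varrho(z))
+O(\tau).
$$

Second, $\|p_t(\cdot+a)-p_t\|_1\le C|a|\theta$ for $t\ge\tau^2$. So the function
$$
w(y')=p_{\tau-s}(y-y')\,\varrho(x,y')(1-\varrho(x+1,y'))
$$
satisfies $\|w(\cdot+a)-w\|_1\le C|a|\theta$. In the sum
$\sum_{y'}w(y')\alpha(x,y')$ we may thus replace $\alpha$ by $\alpha^r$ at a cost
$O(r\theta)$. The same is true for $\beta$. For $|x|\le5T$, replacing $\alpha^r$
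and $\beta^r$ by $\bar\alpha$ and $\bar\beta$ then costs at most
$P_{\tau-s}b(0,\cdot)(y)$.

Third, $\varrho=k+\nabla P_sU_i+P_s\zeta_i$, so it remains to bound $P_s\zeta_i$.
By (\ref{zeta}), $P_s\zeta_i(z)$ is a sum of at most $n$ martingale differences.
Each is the fluctuation of $P_t\eta_\tau(z)$ over one step, for some
$t\ge\tau^2$. By Dynkin's formula, $P_t\eta_\tau(z)-P_{t+\tau}\eta_0(z)$ is the
sum of a term bounded by $2\tau$ and a martingale. The variance of this
martingale is at most $C\|p_t\|_2^2\le C\theta$, by the energy identity
\begin{equation}\label{energy}
\gamma\int_t^\infty\sum_{y'\sim y''}(p_u(y')-p_u(y''))^2\,du=\|p_t\|_2^2 ,
\end{equation}
where the sum is over ordered pairs of neighbors. Hence
$E_\eta[(P_s\zeta_i(z))^2]\le Cn(\tau^2+\theta)$. Bounding the maximum over
$|x|\le5T$ of this error by the sum, we obtain (\ref{Rbound}).

{\it Step 3: choice of parameters.} By (\ref{compared}) and (\ref{Rbound}), the
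hypothesis of Proposition \ref{criterion} holds for both signs, with
$$
c=\pm vk(1-k)-\frac2T-\e_1,\qquad g=\frac1T\int_0^Tp_t\,dt .
$$
The bound on $\|g\|_2$ follows from (\ref{heat}).

Let $\e>0$. Choose $T_*$ so large that $2/T$ and $CT^{-1/4}\log T$ are small for
$T\ge T_*$, and let $T$ range over $[T_*,2T_*]$. Next choose $n$ so that
$\tau+T\sqrt{T\tau}$ is small, and $r$ so that ${\bf E}\,b(0)\le CTr^{-m/2}$ is
small. Finally take $\gamma$ so large that the terms containing $\theta$ and
$r^m\gamma^{-1/4}$ are small. None of these choices depends on $k$. Every
$t\ge T_*$ is a power of two times such a $T$. Thus for all large $\gamma$, all
$k$, all $t\ge T_*$ and every homogeneous initial law,
\begin{equation}\label{meanfield}
\Big|\frac1t\int_0^t\EE\, j_s(0)\,ds-vk(1-k)\Big|
\le\e+\frac1t\,\EE\,(W_t^++W_t^-)(\eta_0;0,0).
\end{equation}
Under $\PP_\rho$ with $k=\rho$, the last term is $O(t^{-1/2})$. This proves the
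first assertion of the theorem.

{\it Step 4: phase separation.} Let $\mu\in\cI$ and
$S_y=\sum_{x=1}^L\eta(x,y)$. The identity $E_\mu\cL^\omega(S_0^2)=0$ and shift
invariance give
$$
\gamma\sum_{a\sim0}E_\mu(S_a-S_0)^2=O(L).
$$
So almost surely all rows have the same density, which must be $\hr$. By the
ergodic theorem, $\limsup_tW_t^\pm/t\le5|\hr-k|$ almost surely, and
$W_t^\pm/t\le5$.

Split $[0,1]$ into intervals of length at most $\e$. Conditioning $\mu$ on the
interval that contains $\hr$ gives a homogeneous law. Apply (\ref{meanfield}) to
this law, with $k$ in that interval. Average over the intervals and let
$t\to\infty$. The result is
$$
\big|E_\mu j(0)-vE_\mu[\hr(1-\hr)]\big|\le12\e .
$$
If $\mu\in\cI_\rho$, then $E_\mu j(0)$ is a limit point of $J_t(\rho)$, and so it
is within $\e$ of $v\rho(1-\rho)$. Moreover
$E_\mu[\hr(1-\hr)]=\rho(1-\rho)-\Var_\mu(\hr)$. Hence
$|v|\,\Theta(\rho)\le13\e$. \qed

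\subsection{Proof of Theorem \ref{positive}}

Now $\beta\equiv0$, so $\Phi\ge0$. Take $k=\rho$ and
$\chi=\min\{\rho,1-\rho\}$. Choose $\alpha_0>0$ with
${\bf P}(\alpha(0)\ge\alpha_0)>0$, and call $z$ {\it open} if
$\alpha(z)\ge\alpha_0$. Constants may depend on $m,\gamma,\rho,\alpha_0$ and on
an integer $K=K(m,\gamma,\rho)$ fixed below. For a large integer $r$, set
$$
\tau=r^2,\qquad \ell=r^{100m},\qquad T=\ell^5 .
$$
Let $\kappa(x)$ be the probability vector on $\ZZ$ proportional to
$e^{-|x|/\ell}$. In this subsection a bar denotes convolution with $\kappa$ in
the variable $x$.

The idea is that near a maximum of $\bar U_i$ there is a particle just behind a
hole, and this forces the maximum to fall. We need two estimates.

\begin{lemma}\label{local}
Suppose that $\eta(x,y_1)=1$, $\eta(x+1,y_2)=0$ and $(x,y_3)$ is open, where
$y_1,y_2,y_3$ are within distance $Kr$ of $y$. Then
$\Phi_\tau(\eta;x,y)\ge c_1r^{-3m}$ for a constant $c_1>0$.
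\end{lemma}

{\it Proof.} The stirring paths from $(x,y_1)$ and $(x+1,y_2)$ are independent
walks. Consider the event that both stay within distance $2Kr$ of $y$ until time
$\tau/2$, that both sit at $y_3$ during $[\tau/2,\tau/2+1]$, and that the arrow
from $(x,y_3)$ to $(x+1,y_3)$ rings during this interval. By the standard lower
bound for the walk killed outside a cube, its probability is at least a constant
times $r^{-2m}$.

The particle and the hole follow their paths until one of them takes part in a
jump from layer $x$ to layer $x+1$. So on this event such a jump occurs at a time
$t\le\tau/2+1$, in a row $y'$ with $|y'-y|\le2Kr$. Now $\Phi_\tau(\eta;x,y)$ is
the expected sum of $p_{\tau-t}(y-y')$ over all jumps between these two layers.
For the jump just found, this weight is at least a constant times $r^{-m}$. \qed

\begin{lemma}\label{noise}
Let $B_i(y)$ be the event that
$\max_{|x|\le T}|P_\tau\bar\zeta_i(x,y)|>\chi/8$. Its probability tends to $0$ as
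$r\to\infty$, uniformly in $\omega$, $\eta$, $y$ and $i<n$.
\end{lemma}

{\it Proof.} Let $\phi_t(x',y')=\kappa(x'-x)p_t(y'-y)$. By (\ref{zeta}),
$P_\tau\bar\zeta_i(x,y)$ is the sum over $l<i$ of the fluctuations of
$\langle\phi_{(i-l)\tau},\eta_{(l+1)\tau}\rangle$ given $\cF_{l\tau}$. Joining
the martingales of section 3.1 for these steps, we write it as the final value of
one martingale.

The ratio of neighboring values of $\kappa$ is $e^{\pm1/\ell}$. So for
$s\le\tau$, Lemma \ref{second} gives
$$
E\phi_t(X^z_s)=\phi_{t+s}(z)\,(1+O(\tau/\ell)).
$$
By (\ref{swap}), the jump of the martingale at an arrow $(z,z')$ is at most
$$
|\phi_u(z')-\phi_u(z)|+C(\tau/\ell)\,(\phi_u(z)+\phi_u(z'))\le C/\ell .
$$
Here $u$ passes once through a subinterval of $[0,T]$ as time runs. For
longitudinal arrows the first term is absorbed in the second. Using
$\|\kappa\|_2^2\le C/\ell$, (\ref{energy}) and (\ref{heat}), the predictable
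variation is at most
$$
C\ell^{-1}+C\tau^2\ell^{-3}\sqrt T\le Cr^4\ell^{-1/2}\le C/r .
$$
By Freedman's inequality, the probability for each $x$ is exponentially small in
$r$. The number of values of $x$ is polynomial in $r$. \qed

Let $b(x,y)$ be the indicator that, for some $x'$ with $|x'-x|\le T$, no site
$(x',y')$ with $|y'-y|\le r$ is open. Choose $C_1$ so that
$\sum_x|x|\kappa(x)\le C_1\ell$. Define
\begin{align*}
A_i(y)&=P_{i\tau}W_T^+(\eta;0,\cdot)(y)+C_1\ell-\chi i\tau/4,\\
V_i(y)&=\max\Big\{A_i(y),\ \max_{|x|\le T}
\big(\bar U_i(x,y)-\chi|x|/2\big)\Big\}.
\end{align*}
Since $\Phi\ge0$, for $|x|\le T$ we have
$$
\bar U_i(x,y)\le P_{i\tau}\bar h(x,\cdot)(y)
\le P_{i\tau}W_T^+(\eta;0,\cdot)(y)+C_1\ell .
$$
Therefore $V_0=A_0$. Also, whenever $V_i(y)>A_i(y)$, the inner maximum is
attained at some $|x|<T/2$. We claim that, with $\delta=c_2\ell^{-1}r^{-3m}$ for
a constant $c_2>0$,
\begin{equation}\label{erosion}
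V_{i+1}(y)\le P_\tau V_i(y)-\delta\,\big(1-b(0,y)-1_{B_i(y)}\big).
\end{equation}

If $V_{i+1}(y)=A_{i+1}(y)$, this is clear because $\delta\le\chi\tau/4$.
Otherwise let $x$ be a maximizer. By (\ref{Udef}),
$$
V_{i+1}(y)\le P_\tau V_i(y)-\bar\Phi_\tau(\eta_{i\tau};x,y).
$$
So it suffices to show that $\bar\Phi_\tau(\eta_{i\tau};x,y)\ge\delta$ when
$b(0,y)=0$ and $B_i(y)$ does not occur.

By maximality,
$\bar U_{i+1}(x\pm K\ell,y)-\bar U_{i+1}(x,y)\le\chi K\ell/2$. Since
$0\le\bar\Phi_\tau\le\tau$, the same bound holds for $P_\tau\bar U_i$ with an
extra term $\tau$, which is much smaller than $\ell$. Now use
$P_\tau\bar\eta_{i\tau}=\rho+\nabla P_\tau\bar U_i+P_\tau\bar\zeta_i$. For large
$r$ we get
\begin{align*}
\frac1{K\ell}\sum_{x<x'\le x+K\ell}P_\tau\bar\eta_{i\tau}(x',y)
&\le\rho+\frac{3\chi}4\le1-\frac\chi4,\\
\frac1{K\ell}\sum_{x-K\ell<x'\le x}P_\tau\bar\eta_{i\tau}(x',y)
&\ge\rho-\frac{3\chi}4\ge\frac\chi4 .
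\end{align*}
The left sides are weighted averages of $\eta_{i\tau}$. Let
$Y=\{y':|y'-y|\le Kr\}$. The weights outside $(x,x+2K\ell]\times Y$ in the first
average, and outside $(x-2K\ell,x]\times Y$ in the second, have total mass
$O(1/K)$ uniformly in $r$. Fix $K$ so that this mass is at most $\chi/8$. Then
the first box contains a hole and the second contains a particle.

Starting from the layer of this particle, take the first later layer with a hole
in $Y$. The layer just before it, say layer $x_*$, has a particle in $Y$, and
$|x_*-x|\le2K\ell$. Since $b(0,y)=0$, Lemma \ref{local} applies at $(x_*,y)$.
Hence
$$
\bar\Phi_\tau(\eta_{i\tau};x,y)\ge\kappa(x_*-x)\,c_1r^{-3m}\ge\delta ,
$$
which proves (\ref{erosion}).

Iterate (\ref{erosion}) and take expectations. With
$g=n^{-1}\sum_{i<n}p_{i\tau}$, Lemma \ref{noise} gives for large $r$
$$
E_\eta V_n(0)\le P_TW_T^+(\eta;0,\cdot)(0)+C_1\ell
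-\delta n\,\big(\tfrac34-(g*b)(0,0)\big).
$$
On the other hand $E_\eta\zeta_n=0$, so $|\nabla E_\eta U_n|\le1$. By
(\ref{Umean}),
$$
E_\eta V_n(0)\ge E_\eta\bar U_n(0,0)\ge-\Phi_T(\eta;0,0)-C_1\ell .
$$
We have $n=T/\tau$, $\delta/\tau\le1$ and $\ell=o(\delta n)$. So for large $r$
the last two displays give ${\cal C}^+(T,c-g*b)$, with
$$
c=\frac\delta{2\tau}=\frac{c_2}2\,\ell^{-1}r^{-3m-2}.
$$
By (\ref{heat}), $\|g\|_2\le C(n^{-1}+T^{-1/4})\le CT^{-1/4}$. Thus Proposition
\ref{criterion} applies. Its error terms are
$$
{\bf E}\,b(0)\le(2T+1)\,{\bf P}(\alpha(0)<\alpha_0)^r
\qquad\mbox{and}\qquad O(r^m\ell^{-5/4}\log r).
$$
Both are $o(c)$, because $\ell^{1/4}=r^{25m}$. Fix $r$ so that their sum is at
most $c/2$. Under $\PP_\rho$ we have $\EE_\rho W_t^+=O(\sqrt t)$. So
$\liminf J_t(\rho)\ge c/2$ along the times $t$ that are powers of two times $T$.
Since $j\ge0$, it follows that $\liminf_{t\to\infty}J_t(\rho)\ge c/4$.

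Finally, for $\mu\in\cI_\rho$, conditioning on $\hr$ gives
$$
\frac c4\le E_\mu[\eta(0)(1-\eta(e_1))]\le E_\mu\min\{\hr,1-\hr\}
\le2\big(\rho(1-\rho)-\Var_\mu(\hr)\big).
$$
Therefore $\Theta(\rho)\le\rho(1-\rho)-c/8$. \qed

\end{document}
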